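\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Mhat}{\widehat{\mathcal M}}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Qcal}{\mathcal Q}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\Vcal}{\mathcal V}
\newcommand{\Ycal}{\mathcal Y}
\newcommand{\Zcal}{\mathcal Z}
\newcommand{\afrak}{\mathfrak a}
\newcommand{\gfrak}{\mathfrak g}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\Sp}{\mathsf{Sp}}
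\newcommand{\Hs}{\mathsf H}
\newcommand{\js}{\mathsf j}
\newcommand{\hv}{h^{\vee}}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[A local construction of the parabolic Hitchin connection]{A local construction of the Hitchin connection for parabolic $G$-bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Biswas, Mukhopadhyay and Wentworth that nonabelian theta functions for parabolic $G$-bundles carry a flat projective connection. The connection is a single second order operator attached to a moving point of the curve. It is flat because the operators attached to two different points commute.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to construct the flat projective connection on parabolic nonabelian theta functions by a computation on a formal disc. We begin with some background, and then state the result.

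\medskip
\paragraph{\bf Geometric quantization}
Hitchin \cite{Hitchin} showed that the spaces of nonabelian theta functions on a varying curve are related by a flat projective connection. Faltings \cite{Faltings} and van Geemen--de Jong \cite{vGdJ} gave algebraic treatments. Biswas--Mukhopadhyay--Wentworth \cite{BMW} extended the result to parabolic $G$-bundles, and Ouaras \cite{Ouaras} gave another proof for parabolic vector bundles. In these works a heat operator is obtained by showing that its cohomological obstructions vanish on the moduli space.

\medskip
\paragraph{\bf Conformal blocks}
A second route is to identify theta functions with conformal blocks \cite{LS} and to import the connection of Tsuchiya--Ueno--Yamada \cite{TUY}. This rests on integrable modules and their Virasoro action, on uniformization, and on the affine Borel--Weil theorem. The two routes are compared in \cite{Laszlo, BMW2, AH}.

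\medskip
We prove the theorem of \cite{BMW} directly, in the following form. The terminology is recalled in Section \ref{sec:setup}, and $\hv$ is the dual Coxeter number.

\medskip
{\bf Main Theorem}. \emph{Fix a simple, simply connected group $G$, a representation $\phi:G\to\SL_r$, and a versal family $\Ccal\to S$ of smooth $n$-pointed curves of genus $g$, with $2g-2+n>0$. For a choice of parabolic weights, denote by $\pi:M_G^{par,rs}\to S$ the moduli space of regularly stable parabolic $G$-bundles and by $\Lcal_\phi$ its determinant of cohomology. Let $a\in\mathbb Q$ be such that $\Lcal=\Lcal_\phi^{\otimes a}$ is a line bundle. Whenever $\pi_*\Lcal$ is coherent, it carries a natural flat projective connection. Coherence is not needed unless $\Lcal$ has level $-\hv$, which happens for at most one, negative, value of $a$.}
\medskip

In \cite{BMW} the result is stated for ``the coherent sheaf'' $\pi_*\Lcal$, assuming that the orbifold genus satisfies
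\begin{equation}\label{eq:genus}
g(\mathscr C)\ge 2,\qquad\text{and}\qquad g(\mathscr C)\geq 3\ \text{ if } G=\SL_2\text{ or }\Sp_4 .
\end{equation}
Here $g(\mathscr C)=g+\frac12\sum_i(1-1/d_i)$, where the $d_i$ are denominators of the weights. This implies $2g-2+n>0$, so the Main Theorem covers every case of that statement. In Appendix \ref{sec:coherence} we check that \eqref{eq:genus} yields coherence if $g\ge1$ or the flags are full. We also show that it need not do so for partial flags in genus zero, where coherence must therefore be read as a hypothesis.

The Main Theorem is deduced from a statement in which stability plays no part, and in which $G$ need not be simply connected.

\begin{theorem}\label{thm:stack}
Let $G$ be a connected simple group and $\Ccal\to S$ as above. Let $\pi:\Mcal\to S$ be any open substack of the stack of quasiparabolic $G$-bundles, and let $\Lcal$ be a line bundle on $\Mcal$ of level $k\neq-\hv$. Then $\pi_*\Lcal$ has a natural flat projective connection.
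\end{theorem}

\paragraph{\bf Main ideas}
Choose an unmarked point $q$ of the curve and a coordinate $z$ at $q$. We can reglue the curve at $q$ by the vector field $-z^{-1}\partial_z$, and the bundle by $Y/z$ with $Y\in\gfrak=\operatorname{Lie}G$. Let $\ell$ and $\js(Y)$ be the resulting derivatives of sections of $\Lcal$, and put
\begin{equation}\label{eq:H}
\Hs=\ell-\frac{1}{2(k+\hv)}\,\Delta,\qquad \Delta=\sum_J\js(J)^2,
\end{equation}
where $J$ runs over an orthonormal basis of $\gfrak$. The proof has three steps.
\begin{itemize}
\item Up to a scalar multiple of $s$, the expression $\Hs s\,dz^2$ is a quadratic differential in $q$ with at most simple poles at the marked points.
\item Such a quadratic differential is a $1$-form on $S$, so $\Hs$ is a projective connection.
\item Regluings at two different points commute, so this connection is flat.
\end{itemize}

\paragraph{\bf Key difference in the parabolic case}
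The proof in \cite{BMW} uses Galois covers, a parabolic Beilinson--Schechtman theorem \cite{BMW3}, abelianization, the parabolic Hitchin system, and vanishing theorems on the moduli space. None of these is used here. The flags contribute only a double pole to $\Hs$. Its coefficient is the Casimir operator acting on a line bundle over a flag variety, and this is a constant.

\medskip
\paragraph{\bf Earlier constructions}
The closest earlier work is that of Ben-Zvi--Frenkel \cite{BZF}, who construct heat operators at every noncritical level for bundles with level structures. They embed the Virasoro vacuum module in the Virasoro--Kac--Moody vacuum module, localize both, and use vertex algebra theory to show that the embedding descends to differential operators. The operator \eqref{eq:H} is the Segal--Sugawara vector underlying their construction, and Lemma \ref{lem:frame} is the classical computation with that vector \cite{KZ,TUY,BZF}. Lemma \ref{lem:action} is also classical \cite{ADKP,BS}. We prove both in full.

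The view of the stress tensor at a moving point as a connection on moduli comes from Friedan--Shenker \cite{FS} and Eguchi--Ooguri \cite{EO}; see also \cite{TuiteWelby}. Moving the point, and exploiting commutation at distinct points, are devices familiar from the work of Beilinson--Drinfeld at the critical level \cite{BD}. The contribution of this paper is to show that these devices give the whole theorem from the one finite sum \eqref{eq:H}. Serre duality on the curve replaces localization and descent, and the two-point commutation replaces the Virasoro relations for normally ordered series.

\medskip
\paragraph{\bf Organization}
Section \ref{sec:regluing} defines $\ell$ and $\js(Y)$. Section \ref{sec:heat} contains the two local computations with $\Hs$. The theorems are proved in Section \ref{sec:proof}, and their proofs do not use the appendix. We work over $\CC$.

\section{Regluing and the determinant of cohomology}\label{sec:regluing}

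\subsection{Parabolic bundles and their line bundles}\label{sec:setup}
Normalize the invariant form on $\gfrak$ so that long roots have square length $2$. Let $V=\CC^r$ be the space of $\phi$ and $m_\phi$ its Dynkin index. Then
\begin{equation}\label{eq:casimir}
\sum_J[[X,J],J]=2\hv X,\qquad \tr_V(XY)=m_\phi\,(X,Y)\qquad (X,Y\in\gfrak).
\end{equation}

Let $\pi_s:\Ccal\to S$ be the family of curves, with $S$ connected, and let $D=p_1+\dots+p_n$ be the divisor of marked points. As in \cite{BMW}, \emph{versal} means that $S$ is smooth and the Kodaira--Spencer map $\Tcal_S\to R^1\pi_{s*}\Tcal_{\Ccal/S}(-D)$ is an isomorphism. Thus $S$ is \'etale over the stack of pointed curves. A \emph{projective connection} on an $\Ocal_S$-module is a collection of local connections that differ on overlaps by scalar $1$-forms. It is \emph{flat} if their curvatures are scalar $2$-forms.

Fix parabolic subgroups $P_1,\dots,P_n$ of $G$. A \emph{quasiparabolic bundle} on a fiber $C$ of $\pi_s$ is a $G$-bundle $\Ecal$ with points $\sigma_i\in\Ecal_{p_i}/P_i$. Put $\Vcal=\Ecal\times^GV$. The stack of quasiparabolic bundles is smooth over $S$. It carries the line bundle $\Det=\det R\Gamma(C,\Vcal)^{-1}$ and, for each character $\mu_i$ of $P_i$, a line bundle $\Ocal(\mu_i)$ associated with $\sigma_i$. Let $\Mcal$ be an open substack.

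\begin{definition}
A line bundle \emph{of level $k$} on $\Mcal$ is a line bundle $\Lcal$ with an isomorphism
\begin{equation}\label{eq:level}
\Lcal^{\otimes N}\cong\Det^{\otimes d}\otimes\Ocal(\mu_1)\otimes\dots\otimes\Ocal(\mu_n)\otimes\pi^*\mathcal B,
\end{equation}
where $N>0$ and $d$ are integers, $\mathcal B$ is a line bundle on $S$, and $k=dm_\phi/N$.
\end{definition}

Tensoring with a line bundle from $S$ has no effect on projective connections. We therefore work locally on $S$ and take $\mathcal B$ to be trivial.

For the Main Theorem, the $P_i$ are determined by rational weights $\tau_i$ in the fundamental alcove on which the highest root is less than $1$. We use the following standard facts from the construction of the moduli space \cite{BBN,BalajiSeshadri,BR,TW}.
\begin{enumerate}
\item[(M1)] $M_G^{par,rs}$ is the coarse space of an open substack $\Mcal$. It is smooth and quasiprojective over $S$, and its nonempty fibers are irreducible.
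\item[(M2)] The pullback of $\Lcal_\phi$ to $\Mcal$ has the form \eqref{eq:level} with $d>0$. If $\phi$ is nontrivial, $\Lcal_\phi$ is ample on the fibers of $M_G^{par,rs}\to S$.
\end{enumerate}
The form \eqref{eq:level} is the definition of the parabolic determinant. The determinant of cohomology on a Galois cover of $C$ is a positive power of it, by Biswas--Raghavendra \cite[Sec.\ 4]{BR}, so either may be taken as $\Lcal_\phi$.

\subsection{Regluing at a point}
A \emph{frame} on a quasiparabolic bundle consists of a point $q\in C\setminus D$, a formal coordinate $z$ at $q$, and a trivialization $e$ of $\Ecal$ on the formal disc at $q$. Let $\Mhat$ be the stack of objects of $\Mcal$ with a frame. A section of $\Lcal$ on $\Mhat$ assigns to each framed family $y$ over a $\CC$-algebra $R$ an element of $\Lcal_y$, compatibly with base change.

A frame gives Laurent expansions of sections of $\Vcal$ in $W=V((z))$. Let $\pr:W\to W_+=V[[z]]$ be the projection that discards the polar part. For an operator $A$ on $W$, put $A_+=\pr A|_{W_+}$. The Lie algebras
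$$\afrak=\CC((z))\partial_z\ltimes\gfrak((z))\ \supset\ \afrak_+=\CC[[z]]\partial_z\ltimes\gfrak[[z]]$$
act on $W$. We suppress extensions of scalars from the notation.

Let $B$ be a local Artinian $\CC$-algebra and $\gamma\in\exp(\mathfrak m_B\otimes\afrak)$. For $y\in\Mhat(R)$, define a family $y\gamma$ over $R\otimes B$ by cutting out the formal disc at $q$ and gluing it back by $\gamma$. Explicitly, the curve, the bundle, the marked points and the flags are unchanged away from $q$. All Laurent expansions at $q$, of functions and of sections of associated bundles, are composed with $\gamma^{-1}$. A section is regular if its new expansion has no pole, and the new expansions define the new frame. By versality, the deformed pointed curve comes from a unique deformation of the map to $S$. Since $\Mcal$ is open, $y\gamma$ lies in $\Mhat$, and $(y\gamma)\gamma'=y(\gamma\gamma')$. Taking $\gamma=1+\epsilon A$ with $\epsilon^2=0$, we get a vector field on $\Mhat$ for each $A\in\afrak$.

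\begin{lemma}\label{lem:action}
These vector fields have natural lifts to first order operators $\widehat A$ on $\Lcal$, linear in $A$, with the following properties.
\begin{enumerate}
\item If $A\in\afrak_+$ and $s$ is pulled back from $\Mcal$, then $\widehat As=0$.
\item $[\widehat A,\widehat{A'}]=\widehat{[A,A']}+\frac dN\tr\bigl([A,A']_+-[A_+,A'_+]\bigr)$.
\item On the stack of objects with frames at two distinct points, the operators at one point commute with those at the other.
\end{enumerate}
\end{lemma}

The operator under the trace kills $z^\nu W_+$ for $\nu\gg0$, and its trace is taken on $W_+/z^\nu W_+$. Determinants below are understood in the same way.

\begin{proof}
The vector bundle of $y\gamma$ is the sheaf $\Vcal_\Lambda$ of sections of $\Vcal$, meromorphic at $q$, whose old expansion lies in $\Lambda=\gamma W_+$. For $\nu\gg0$ it contains $\Vcal(-\nu q)$, as a sheaf of $R\otimes B$-modules, with quotient $\Lambda/z^\nu W_+$. Hence
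$$\det R\Gamma(\Vcal_\Lambda)=\det R\Gamma(\Vcal(-\nu q))\otimes\det(\Lambda/z^\nu W_+).$$
The map $\pr:\Lambda\to W_+$ is the identity on $z^\nu W_+$ and the identity modulo $\mathfrak m_B$. It therefore induces an isomorphism $\det R\Gamma(\Vcal_\Lambda)\to\det R\Gamma(\Vcal)$, independent of $\nu$. The lines $\Ocal(\mu_i)$ are unchanged by regluing. By \eqref{eq:level} we get an isomorphism $\Lcal_{y\gamma}^{\otimes N}\to\Lcal_y^{\otimes N}\otimes B$. It has a unique $N$-th root $\iota_\gamma$ that is the identity modulo $\mathfrak m_B$. Define
$$(\rho(\gamma)s)(y)=\iota_\gamma\, s(y\gamma),\qquad \rho(1+\epsilon A)=1+\epsilon\widehat A .$$

If $A\in\afrak_+$, regluing changes only the frame, and $\iota_\gamma$ is the identity. This gives (1). For two distinct points the regluings commute, and the two projections act on different summands of $\Lambda_1/z_1^\nu W_+\oplus\Lambda_2/z_2^\nu W_+$. This gives (3).

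For (2), we compute in the frame of $y$. The map $\iota_\gamma\iota_{\gamma'}$ is induced by $\pr\circ\,\gamma\pr\gamma^{-1}$, which sends $\gamma\gamma'\xi$ to $\gamma_+\gamma'_+\xi$ for $\xi\in W_+$. The map $\iota_{\gamma\gamma'}$ is induced by $\pr$, which sends $\gamma\gamma'\xi$ to $(\gamma\gamma')_+\xi$. Since $\Det$ is the inverse of $\det R\Gamma$,
$$\rho(\gamma)\rho(\gamma')=\det\bigl(\gamma_+\gamma'_+(\gamma\gamma')_+^{-1}\bigr)^{-d/N}\rho(\gamma\gamma').$$
Take $\gamma=1+\epsilon A$ and $\gamma'=1+\epsilon'A'$ with $\epsilon^2=\epsilon'^2=0$. The scalar factor is then $1+\epsilon\epsilon'\frac dN\tr((AA')_+-A_+A'_+)$. Subtracting the same identity with $\gamma$ and $\gamma'$ exchanged gives (2).
\end{proof}

\section{Towards a heat operator}\label{sec:heat}

From now on $k\ne-\hv$, and $s$ denotes a section of $\Lcal$ pulled back from $\Mcal$. Let $\ell$ and $\js(Y)$ be the operators $\widehat A$ for $A=-z^{-1}\partial_z$ and $A=Y/z$. Define $\Delta$ and $\Hs$ by \eqref{eq:H}.

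\subsection{Change of frame}

\begin{lemma}\label{lem:frame}
The section $\Hs s$ does not depend on the trivialization $e$. There is a constant $b$ such that its values for two coordinates $z,w$ at $q$ satisfy
\begin{equation}\label{eq:schwarz}
\Hs_ws\;dw^2=\Hs_zs\;dz^2+\tfrac b6\,\{w,z\}\,s\;dz^2,
\end{equation}
where $\{w,z\}$ is the Schwarzian derivative at $q$.
\end{lemma}

\begin{proof}
The infinitesimal changes of $(z,e)$ are the elements $A=v\partial_z+X$ of $\afrak_+$ with $v=v_1z+v_2z^2+\cdots$ and $X=X_0+X_1z+\cdots$. For such $A$, the trace in Lemma \ref{lem:action}(2) is that of $\pr A(1-\pr)A'$ on $W_+$. If $A'=Y/z$, only $V\subset W_+$ contributes, and the trace is $\tr_V(X_1Y-v_2Y)=m_\phi(X_1,Y)$. If $A'=-z^{-1}\partial_z$, only $zV$ contributes, and the trace is $\tr_V(v_3-X_2)=rv_3$. Thus
\begin{equation}\label{eq:brackets}
[\widehat A,\js(Y)]=[A,Y/z]^{\wedge}+k(X_1,Y),\qquad
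[\widehat A,\ell]=[A,-z^{-1}\partial_z]^{\wedge}+\tfrac{dr}{N}v_3 .
\end{equation}
We now move $\widehat A$ to the right in $\widehat A\Hs s$, using that $\afrak_+$ kills $s$.

A constant $X$ commutes with $\ell$, and with $\Delta$ by invariance of the form. So it kills $\Hs s$.

Let $A=X\in z\gfrak[[z]]$. Since $[X,-z^{-1}\partial_z]\equiv X_1/z$ modulo $\afrak_+$, we have $\widehat X\ell s=\js(X_1)s$. Put $Z_J=[X,J]/z\in\gfrak[[z]]$. By \eqref{eq:brackets}, \eqref{eq:casimir} and $([X_2,J],J)=0$,
$$\widehat X\Delta s=2k\,\js(X_1)s+\sum_J[\widehat{Z_J},\js(J)]s=2(k+\hv)\,\js(X_1)s .$$
Hence $\widehat X\Hs s=0$.

Let $A=v\partial_z$. Then $[A,-z^{-1}\partial_z]\equiv2v_1z^{-1}\partial_z$ modulo $\afrak_+$, and $[A,J/z]=-v_1J/z-(v_2+v_3z+\cdots)J$. So \eqref{eq:brackets} gives
$$\widehat A\ell s=-2v_1\ell s+\tfrac{dr}Nv_3s,\qquad \widehat A\Delta s=-2v_1\Delta s-k(\dim\gfrak)\,v_3s .$$
Hence $\widehat A\Hs s=-2v_1\Hs s+bv_3s$ for a constant $b$. This is \eqref{eq:schwarz} for $w=z+\epsilon v$.

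The group of changes of $(z,e)$ is a connected proalgebraic group, and \eqref{eq:schwarz} is compatible with composition by the chain rule for the Schwarzian. The lemma therefore follows from its infinitesimal form.
\end{proof}

\subsection{Poles at the marked points}
Let $U\subset\Ccal$ be open and $u:U\to\mathbb A^1_S$ \'etale. At each $q\in U\setminus D$ use the coordinate $z=u-u(q)$. By Lemma \ref{lem:frame}, $\Hs s$ becomes a section $\Hs_us$ of $\Lcal$ on $\Mcal\times_S(U\setminus D)$.

\begin{lemma}\label{lem:pole}
There is a constant $c_i$ with the following property. If $U$ meets $D$ only in $p_i$, and $u=0$ is an equation for $p_i$ on $U$, then $\Hs_us+c_iu^{-2}s$ has at most a simple pole along $p_i$.
\end{lemma}

\begin{proof}
Let $\Ycal$ be the stack of all pointed curves with framed quasiparabolic bundles, with $p_i$ and $\sigma_i$ left out. To restore them is to choose a point of the total space $\Zcal=\Ecal/P_i$ over the universal curve of $\Ycal$. Thus $\Mhat$ is \'etale over $\Zcal$. This remains true when we enlarge $\Mhat$ by allowing $q=p_i$, and $s$ is regular on the enlargement. The frame identifies the completion of $\Zcal$ along $q=p_i$ with
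$$\Ycal\times G/P_i\times\operatorname{Spf}\CC[[x]],\qquad x=z(p_i).$$
It identifies the right side of \eqref{eq:level} with the external product of a line bundle on $\Ycal$ and a homogeneous line bundle on $G/P_i$. First order operators on this product induce operators on $\Lcal$ by the Leibniz rule.

Regluing by $1+\epsilon A$, with $A=v\partial_z+X\in\afrak$, moves the point of $\Ycal$. It keeps $(p_i,\sigma_i)$ fixed in the bundle over $C\setminus q$. But Laurent expansions are composed with $1-\epsilon A$, so the coordinates $(x,\sigma)$ of this point become $(x+\epsilon v(x),\,(1-\epsilon X(x))\sigma)$. On Laurent series in $x$ we therefore have
$$\widehat A=\widehat A_\Ycal+v(x)\partial_x+X(x),$$
where $\widehat A_\Ycal$ is the operator of Lemma \ref{lem:action} on $\Ycal$, and $\gfrak$ acts along $G/P_i$. In particular
$$\ell=\ell_\Ycal-x^{-1}\partial_x,\qquad \js(J)=\js_\Ycal(J)+x^{-1}J .$$
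The operators $\ell_\Ycal$, $\js_\Ycal(J)$ and $J$ act coefficientwise, and $s$ is a power series in $x$. Hence
$$\ell s=O(x^{-1}),\qquad \Delta s=x^{-2}\sum_JJ^2s+O(x^{-1}).$$

Along $G/P_i$, a section of $\Lcal$ is \'etale locally a function on $G$ on which $\operatorname{Lie}P_i$ acts, by right differentiation, through a character determined by $\mu_i/N$. The Casimir operator $\sum J^2$ is bi-invariant, so it can be computed by right differentiation. For that action the function is a highest weight vector. Thus $\sum J^2$ acts by a constant, which we write as $2(k+\hv)c_i$. Since $x=-u(q)$, the lemma follows.
\end{proof}

\section{The parabolic Hitchin connection}\label{sec:proof}

We may assume that $S$ is affine, with \'etale coordinates $t_\alpha$. We write $\ell$ also for the vector field underlying the operator $\ell$. Regluing by $Y/z$ changes only the bundle. So if a function $f$ depends only on the point of $S$ and on the chosen points and coordinates on the curve, then
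\begin{equation}\label{eq:leibniz}
\Hs(fs)=f\,\Hs s+\ell(f)\,s .
\end{equation}

\subsection{Definition of the connection}
Put $\Qcal=\Omega_{\Ccal/S}^{\otimes2}(D)$. Since $2g-2+n>0$, Serre duality and versality give
$$H^1(\Ccal,\Qcal)=0,\qquad \pi_{s*}\Qcal\cong\Omega_S .$$
The Kodaira--Spencer class of $\ell$ is represented by $\pm z^{-1}\partial_z$, and its residue pairing with $\psi(z)dz^2$ is $\pm\psi(0)$. We fix the sign of the isomorphism so that, for $f\in\Ocal_S$, the form $df$ corresponds to the quadratic differential whose value at $q$ is $\ell(f)\,dz^2$.

\begin{proposition}\label{prop:connection}
There is a connection $\nabla=\sum_\alpha\nabla_\alpha\,dt_\alpha$ on $\pi_*\Lcal$ such that
\begin{equation}\label{eq:ward}
\Hs s=\sum_\alpha\ell(t_\alpha)\,\nabla_\alpha s+\omega s ,
\end{equation}
where $\omega$ is a function of $q$, $z$ and the point of $S$ only. The choices made in constructing $\nabla$ change it only by a scalar $1$-form.
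\end{proposition}

\begin{proof}
Cover $\Ccal$ by charts $(U,u)$, each either disjoint from $D$ or as in Lemma \ref{lem:pole}. Put $\chi_u=0$ in the first case and $\chi_u=c_i\,du^2/u^2$ in the second. Then
$$\nabla^us=\Hs_us\;du^2+\chi_us$$
is a section of $\Lcal\boxtimes\Qcal$ on $\Mcal\times_SU$. By \eqref{eq:schwarz}, $\nabla^w-\nabla^u$ is multiplication by $\frac b6\{w,u\}du^2+\chi_w-\chi_u$. The double poles cancel, so these differences form a \v Cech cocycle of $\Qcal$ on $\Ccal$. As $H^1(\Ccal,\Qcal)=0$, there are $\eta_u\in\Qcal(U)$ such that the sections $\nabla^us+\eta_us$ glue.

By flat base change and the projection formula, the glued section is a section $\nabla s$ of $\Lcal\otimes\pi^*\pi_{s*}\Qcal=\Lcal\otimes\pi^*\Omega_S$ on $\Mcal$. Evaluating it at $q$ gives \eqref{eq:ward}. By \eqref{eq:leibniz}, $\nabla(fs)=f\nabla s+s\otimes df$ for $f\in\Ocal_S$. Other choices of charts and of the $\eta_u$ change $\nabla$ by an element of $H^0(\Ccal,\Qcal)=H^0(S,\Omega_S)$.
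\end{proof}

\subsection{Flatness}

\begin{proposition}\label{prop:flat}
The curvature of $\nabla$ is a scalar $2$-form.
\end{proposition}

\begin{proof}
Take frames at two distinct points $q_1,q_2$, and label operators accordingly. By \eqref{eq:ward} and \eqref{eq:leibniz},
\begin{align*}
\Hs_1\Hs_2s={}&\sum_{\alpha,\beta}\ell_1(t_\alpha)\ell_2(t_\beta)\nabla_\alpha\nabla_\beta s+\ell_1(\omega_2)s\\
&+\sum_\alpha\bigl(\ell_1\ell_2(t_\alpha)+\omega_1\ell_2(t_\alpha)+\omega_2\ell_1(t_\alpha)\bigr)\nabla_\alpha s+\omega_1\omega_2s .
\end{align*}
By Lemma \ref{lem:action}(3), the left side and the second line are symmetric in the labels $1$ and $2$. Therefore
\begin{equation}\label{eq:curvature}
\sum_{\alpha,\beta}\ell_1(t_\alpha)\ell_2(t_\beta)\,[\nabla_\alpha,\nabla_\beta]s=\bigl(\ell_2(\omega_1)-\ell_1(\omega_2)\bigr)s .
\end{equation}

On each curve $C$ the $dt_\alpha$ are linearly independent quadratic differentials. So the matrix of their values $\ell(t_\alpha)$ at $\dim S$ general points is invertible. Choose two disjoint such sets of points, and extend them, with coordinates, over an \'etale neighborhood in $S$. Let $q_1$ run over the first set and $q_2$ over the second. Inverting the two matrices in \eqref{eq:curvature} gives $[\nabla_\alpha,\nabla_\beta]s=f_{\alpha\beta}s$, where the $f_{\alpha\beta}$ are functions on that neighborhood, independent of $s$. The sheaf $\pi_*\Lcal$ is torsion free. So either it is zero, or the $f_{\alpha\beta}$ are unique and descend to $S$.
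\end{proof}

Propositions \ref{prop:connection} and \ref{prop:flat} prove Theorem \ref{thm:stack}.

\begin{proof}[Proof of the Main Theorem]
Let $\Mcal$ be the stack of regularly stable bundles. By (M1), the sheaf $\pi_*\Lcal$ is the same whether it is computed on $\Mcal$ or on $M_G^{par,rs}$. By (M2), $\Lcal$ has a level $k$. If $k\neq-\hv$, Theorem \ref{thm:stack} applies.

Suppose that $k=-\hv$ and that $\pi_*\Lcal$ is coherent and nonzero. Let $F$ be the geometric generic fiber of $M_G^{par,rs}\to S$. By (M2), $a<0$ and $\Lcal^{-1}$ is ample on $F$. The space $H^0(F,\Lcal)$ is finite dimensional and contains some $s\ne0$. Multiplication by $s$ embeds the domain $H^0(F,\Ocal)$ in it, so all functions on $F$ are constant. Choose a nonzero section $s'$ of $\Lcal^{-m}$ on $F$, with $m>0$. Then $s^ms'$ is a nonzero constant, so the ample bundle $\Lcal^{-1}|_F$ is trivial and $F$ is a point. Hence $M_G^{par,rs}$ is an open subset of the smooth variety $S$, and the coherent sheaf $\pi_*\Lcal$ is a line bundle. A line bundle has exactly one projective connection, and it is flat.
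\end{proof}

\begin{remark}
For $k\ne-\hv$ the construction applies to every open subset of $M=M_G^{par,rs}$, so $\nabla$ is a projective heat operator in the sense of \cite{vGdJ}. By \eqref{eq:H}, its symbol sends a Higgs field $\theta$ to $-(\theta,\theta)/2(k+\hv)$. The criteria used in \cite{BMW} include $\pi_*\Ocal_M=\Ocal_S$, $\pi_*\Tcal_{M/S}=0$, and injectivity of the coboundary map $\mu_\Lcal$ on symbols. These allow at most one projective heat operator, so wherever they hold $\nabla$ is the connection of \cite{BMW}.
\end{remark}

\appendix
\section{Coherence and codimension estimates}\label{sec:coherence}

Here $G$ is simply connected, and only points with nonzero weight are counted as marked. The dimension count below is of a standard kind; compare \cite{Faltings,Laszlo}.

\begin{proposition}
Assume \eqref{eq:genus}. If $g\ge1$, or if all the $P_i$ are Borel subgroups, then $\pi_*\Lcal$ is coherent for every line bundle $\Lcal$ on $M_G^{par,rs}$.
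\end{proposition}

\begin{proof}
We may assume that $M_G^{par,rs}$ is nonempty. It is open in the semistable moduli space, which is normal and projective over $S$. So it suffices to show that the complement has codimension at least $2$ in each fiber.

Let $K\subset G$ be a maximal compact subgroup. The fiber is homeomorphic to the space of conjugacy classes of homomorphisms $\pi_1(C\setminus D)\to K$ with local monodromies conjugate to $\exp(2\pi\sqrt{-1}\tau_i)$. Regular stability means that the centralizer is $Z(K)$ \cite{TW,BalajiSeshadri}. Centralizers of elements of $K$ are connected, so any other homomorphism lands in a proper closed connected subgroup $K'$ of maximal rank. Take $K'$ minimal. Then the centralizer of the image in $K'$ has dimension $\zeta=\dim Z(K')$, since the centralizer of a torus is again connected of maximal rank. Such homomorphisms, up to conjugacy, form finitely many families of real dimension
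$$(2g-2)\dim K'+\sum_i\dim O_i+2\zeta,$$
where $O_i$ is the $K'$-conjugacy class of the $i$-th local monodromy.

Let $2\nu$ be the number of roots of $K$ that are not roots of $K'$. Let $2\nu_i$ be the number of these that are nontrivial on a point of $O_i$ in the maximal torus. The complex codimension of the family is
$$(2g-2)\nu+\sum_i\nu_i-\zeta .$$
The root spaces outside a proper reductive subalgebra of maximal rank generate a nonzero ideal, hence all of $\gfrak$. Applied to $K'$, this gives $\nu\geq\operatorname{rank}G\ge\max(1,\zeta)$. Applied to the centralizer of the $i$-th monodromy, it gives $\nu_i\ge\max(1,\zeta)$. In the Borel case $\nu_i=\nu$. So in both cases the codimension is at least $2g+n-3$. By \eqref{eq:genus} this is at least $2$, unless $g=2$, $n=0$ and $G\ne\SL_2$. In that case the codimension is $2\nu-\zeta\ge\operatorname{rank}G\ge2$.
\end{proof}

\begin{example}
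Take $G=\SL_4$, $g=0$ and $n=5$. Let the flags be four lines $l_1,\dots,l_4$ and a plane $\Pi$, each weighted by $\epsilon$ times the corresponding fundamental coweight. For small rational $\epsilon>0$, the orbifold genus is close to $5/2$, so \eqref{eq:genus} holds. A stable parabolic bundle then has trivial underlying bundle, and stability says that
$$\#\{i: l_i\subset E\}+\dim(\Pi\cap E)<\tfrac32\dim E\qquad\text{for all }0\ne E\subsetneq\CC^4 .$$
This holds exactly when the lines are independent and all six Pl\"ucker coordinates of $\Pi$ with respect to them are nonzero. The quotient of this set of planes by the diagonal torus is $\mathbb P^1\setminus\{0,1,\infty\}$. Thus the fibers of $\pi$ are affine curves, and $\pi_*\Lcal$ is not coherent. In particular, the codimension estimate of \cite[Appendix C]{BMW} needs a further hypothesis in genus zero. Theorem \ref{thm:stack} still gives a flat projective connection here for every $k\neq-\hv$.
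\end{example}

\end{document}
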